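\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{remark}{Remark}

\title{A face-by-face comparison of a face ring\\ with that of the barycentric subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

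\begin{document}

\maketitle

\begin{abstract}
B. Blum-Smith and S. Marques proved that the face rings of a Cohen--Macaulay boolean complex and of its barycentric subdivision are isomorphic as modules over their common parameter subring, equivariantly for any group of automorphisms whose order is invertible in the ground field, and that an isomorphism can be computed. We give a short, elementary proof. It extends an isomorphism from the boundary of each face to the face itself, using the freeness of a polynomial ring over the symmetric polynomials. The Cohen--Macaulay hypothesis is never needed, so the proof answers a question of S. Murai for all boolean complexes in coprime characteristic, and yields a conjecture of A. Adams and V. Reiner in every characteristic. We also shorten the proof of Blum-Smith and Marques' counterexample in characteristic $2$, and extend it to all positive characteristics.
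\end{abstract}

\tableofcontents

\section{Introduction}

A finite simplicial complex $\Delta$, or more generally a boolean complex, gives rise to two graded algebras over a field $\kk$: its own face ring $\kk[\Delta]$, and the face ring $\kk[\Sd\Delta]$ of its barycentric subdivision. Both have bases indexed by the multichains of nonempty faces of $\Delta$, by work of R. Stanley \cite{stanley}, but they multiply these basis elements differently. One would like to know how much algebraic structure they nevertheless have in common.

A. Duval \cite{duval} proved that they have the same depth. Both are also modules over a polynomial ring $\kk[\Theta]$ of parameters fixed by $\Aut(\Delta)$ (definitions are in Section~\ref{sec:background}), and A. Adams and V. Reiner \cite[Conjecture~6.1]{adams-reiner} conjectured that these two modules have the same equivariant Betti numbers. They verified this for Cohen--Macaulay complexes \cite[Corollary~6.7]{adams-reiner}. Very recently, A. Adams-Jessmore, S. Griffin and T. Ryan \cite[Theorem~D]{agr} proved the equality of Betti numbers for simplicial complexes with at most two minimal nonfaces, and recorded the general case as open. The conjecture prompted the following question; see \cite[Section~1]{bsm} for its history.

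\begin{question}[Murai]\label{q:murai}
Is there a $\kk[\Theta]$-module isomorphism $\kk[\Sd\Delta]\to\kk[\Delta]$? Can it be chosen to commute with a given group $G\subseteq\Aut(\Delta)$?
\end{question}

B. Blum-Smith and S. Marques \cite{bsm} showed that the second part has a negative answer for simplices of dimension at least $2$ in characteristic $2$. Their main theorem \cite[Theorem~1.3]{bsm} is that if $\Delta$ is Cohen--Macaulay over $\kk$ and $|G|$ is a unit in $\kk$, then a graded equivariant isomorphism exists and can be computed by an algorithm. Our purpose is to give simpler proofs of both results. The proofs turn out to give stronger statements.

\begin{theorem}[Negative result]\label{thm:negative}
Suppose $\kk$ has characteristic $p>0$, and $\Delta$ is a simplex of dimension $d\geq p$. Then no $\kk[\Theta]$-module isomorphism $\kk[\Sd\Delta]\to\kk[\Delta]$, graded or not, commutes with $\Aut(\Delta)$.
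\end{theorem}

For $G\subseteq\Aut(\Delta)$ and a face $\alpha$, let $H_\alpha$ be the group of permutations of the vertices of $\alpha$ induced by the stabilizer of $\alpha$ in $G$.

\begin{theorem}[Positive result]\label{thm:positive}
Let $\Delta$ be any finite boolean complex, $\kk$ a field, and $G\subseteq\Aut(\Delta)$ a subgroup. Assume that $|G|$ is a unit in $\kk$, or merely that $|H_\alpha|$ is a unit in $\kk$ for every face $\alpha$. Then there is a graded, $G$-equivariant isomorphism of $\kk[\Theta]$-modules
\[
\Phi:\kk[\Sd\Delta]\to\kk[\Delta],
\]
and Algorithm~\ref{alg:main} computes one.
\end{theorem}

Taking $G$ trivial answers the first part of Question~\ref{q:murai} over every field. The second part has a positive answer for all $G$ if the characteristic is zero or exceeds $\dim\Delta+1$. The conjecture of Adams and Reiner follows with no restriction on the characteristic:

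\begin{cor}\label{cor:betti}
For every finite boolean complex $\Delta$, field $\kk$, subgroup $G\subseteq\Aut(\Delta)$, and $i,j\geq 0$, the representations
\[
\Tor_i^{\kk[\Theta]}(\kk[\Delta],\kk)_j\qquad\text{and}\qquad \Tor_i^{\kk[\Theta]}(\kk[\Sd\Delta],\kk)_j
\]
have the same class in the Grothendieck ring of $G$ over $\kk$, i.e., the same composition factors with multiplicity.
\end{cor}

The construction in \cite{bsm}, which builds on work of A. Garsia \cite{garsia}, is global. It finds a $\kk[\Theta]$-basis of $\kk[\Sd\Delta]$, transfers it to $\kk[\Delta]$ by means of a filtration indexed by partitions in dominance order, and uses the filtration again to show that the resulting isomorphism survives averaging over $G$. A second proof in \cite{bsm}, developed with Reiner, compares equivariant Hilbert series; it is shorter, but nonconstructive. Both proofs need the two rings to be free over $\kk[\Theta]$, and so both rest on the theorem that Cohen--Macaulayness passes from $\Delta$ to $\Sd\Delta$.

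We keep the idea of averaging, but apply it to one face at a time. The ring of a single face is a polynomial ring, so it is free over the symmetric polynomials, whatever $\Delta$ may be. An isomorphism already built on the boundary of the face therefore lifts to the face. Moreover, in both rings, restriction to the boundary is reduction modulo the same parameter, and this forces {\em every} graded lift to be bijective, including an averaged one. No filtration, global module basis, or Cohen--Macaulay theory is involved, and everything used for Theorems~\ref{thm:negative} and~\ref{thm:positive} is proved below. The pattern of the induction is borrowed from the theory of sheaves on fans \cite{bbfk,bressler-lunts}; see the remark closing Section~\ref{sec:tools}.

Section~\ref{sec:background} fixes notation and recalls two classical bases. Section~\ref{sec:tools} contains the gluing and lifting lemmas. Section~\ref{sec:counterex}, which is independent of these lemmas, proves Theorem~\ref{thm:negative}. Section~\ref{sec:positive} proves Theorem~\ref{thm:positive} and Corollary~\ref{cor:betti}.

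\section{Setup and background}\label{sec:background}

Nothing in this section is new. Our notation largely follows \cite{adams-reiner,bsm}.

\subsection{Boolean complexes and their two face rings}

We specify a {\em boolean complex} $\Delta$ by its poset of {\em faces}, in which we include the empty face. This is a finite poset with least element $\varnothing$ in which each interval $[\varnothing,\alpha]$ is a boolean lattice. The rank of this lattice is written $\rk(\alpha)$; it is the number of vertices of $\alpha$. Let $n=\dim\Delta+1$ be the largest rank. Automorphisms of $\Delta$ are automorphisms of this poset.

A {\em subcomplex} is a nonempty, downward closed set of faces. We write $\alpha$ also for the subcomplex $[\varnothing,\alpha]$, which is a simplex. For $\alpha\neq\varnothing$, its {\em boundary} is $\partial\alpha:=\{\beta:\beta\prec\alpha\}$.

\begin{definition}[The face rings]\label{def:rings}
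The commutative $\kk$-algebra $\kk[\Delta]$ has a generator $x_\alpha$ for each face, subject to $x_\varnothing=1$ and
\begin{equation}\label{eq:relation}
x_\alpha x_\beta=x_{\alpha\wedge\beta}\sum_\delta x_\delta .
\end{equation}
Here $\delta$ runs over the minimal common upper bounds of $\alpha$ and $\beta$, and the right side means $0$ if there are none. The commutative $\kk$-algebra $\kk[\Sd\Delta]$ has generators $y_\alpha$, subject to $y_\varnothing=1$ and $y_\alpha y_\beta=0$ for incomparable $\alpha,\beta$. Both are graded by $\deg x_\alpha=\deg y_\alpha=\rk(\alpha)$, and $\Aut(\Delta)$ acts on both by permuting subscripts.
\end{definition}

For a simplex $\alpha$, the ring $\kk[\alpha]$ is the polynomial ring on the $x_v$ with $v$ a vertex of $\alpha$, each $x_\beta$ being the product of the $x_v$ over the vertices of $\beta$. For the empty face, $\kk[\varnothing]=\kk[\Sd\varnothing]=\kk$.

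\begin{setup}[Restriction]\label{set:restriction}
Let $\Lambda$ be a subcomplex. Setting the generators indexed by faces outside $\Lambda$ to zero turns each defining relation for $\Delta$ into a defining relation for $\Lambda$, or into $0=0$. So we have surjective graded ring maps $\kk[\Delta]\to\kk[\Lambda]$ and $\kk[\Sd\Delta]\to\kk[\Sd\Lambda]$, both written $f\mapsto f|_\Lambda$. An automorphism $\sigma$ carries the rings of $\Lambda$ to those of $\sigma\Lambda$, and $\sigma(f|_\Lambda)=(\sigma f)|_{\sigma\Lambda}$.
\end{setup}

\begin{setup}[Standard monomials]\label{set:standard}
A monomial in the $x_\alpha$ or in the $y_\alpha$, $\alpha\neq\varnothing$, is {\em standard} if the faces occurring in it form a chain. Its {\em top} is the largest of these faces; the top of $1$ is $\varnothing$. Restriction to $\Lambda$ keeps the standard monomials with top in $\Lambda$ and kills the others.

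The standard monomials are evidently a $\kk$-basis of $\kk[\Sd\Delta]$. They are also a basis of $\kk[\Delta]$ \cite[Section~3]{stanley}. Indeed, applying \eqref{eq:relation} to two incomparable factors of a monomial preserves the degree and raises the sum of the squares of the ranks of the factors, so this rewriting terminates, and they span. They are independent because each survives restriction to some face $\alpha$, and those that survive become distinct monomials of the polynomial ring $\kk[\alpha]$. In particular, the two rings have the same finite dimension in each degree.
\end{setup}

\subsection{The parameter subring}

For $j=1,\dots,n$, put
\[
\theta_j:=\sum_{\rk(\alpha)=j}x_\alpha\in\kk[\Delta],\qquad \gamma_j:=\sum_{\rk(\alpha)=j}y_\alpha\in\kk[\Sd\Delta].
\]
These elements are fixed by $\Aut(\Delta)$. The restriction of $\theta_j$ to a face is the $j$th elementary symmetric polynomial $e_j$ in its vertex variables. Taking a face of rank $n$ shows that $\kk[\Theta]:=\kk[\theta_1,\dots,\theta_n]$ is a polynomial ring. We make $\kk[\Sd\Delta]$ a $\kk[\Theta]$-module by letting $\theta_j$ act as multiplication by $\gamma_j$. Through restriction, $\kk[\Lambda]$ and $\kk[\Sd\Lambda]$ are then $\kk[\Theta]$-modules for every subcomplex $\Lambda$, and all the maps in Setup~\ref{set:restriction} are $\kk[\Theta]$-linear.

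\begin{setup}[A face and its boundary]\label{set:face}
Let $\alpha$ have rank $r\geq1$. On both $\kk[\alpha]$ and $\kk[\Sd\alpha]$, the $\theta_j$ with $j>r$ act as zero. The parameter $\theta_r$ acts as $x_\alpha$, respectively $y_\alpha$, so its image is spanned by the standard monomials with top $\alpha$. Hence, in both rings,
\begin{equation}\label{eq:kernel}
\text{the kernel of restriction to $\partial\alpha$ is the image of $\theta_r$.}
\end{equation}
\end{setup}

\begin{lemma}[Artin's basis {\cite[Section~II.G]{artin}}]\label{lem:artin}
Let $\alpha$ be a face with vertex variables $x_1,\dots,x_r$. Then $\kk[\alpha]$ is a free $\kk[\theta_1,\dots,\theta_r]$-module on the $r!$ monomials $x_1^{a_1}\cdots x_r^{a_r}$ with $0\leq a_i<i$.
\end{lemma}

\begin{proof}
Let $R_i=\kk[e_1,\dots,e_r,x_{i+1},\dots,x_r]$. The polynomial $\prod_{j\leq i}(T-x_j)$ lies in $R_i[T]$, being the quotient of $T^r-e_1T^{r-1}+\dots\pm e_r$ by the monic polynomial $\prod_{j>i}(T-x_j)$. It vanishes at $x_i$, so $1,x_i,\dots,x_i^{i-1}$ span $R_{i-1}$ over $R_i$. Thus the given monomials span $R_0=\kk[\alpha]$ over $R_r$. There are no relations, since the free module on them has Hilbert series $\prod_{i=1}^r(1+q+\dots+q^{i-1})/(1-q^i)=(1-q)^{-r}$, the same as $\kk[\alpha]$.
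\end{proof}

\section{Gluing and lifting isomorphisms}\label{sec:tools}

In order to use Artin's basis, we construct maps from $\kk[\Delta]$ to $\kk[\Sd\Delta]$, and invert at the end.

\begin{convention}
In this section and Section~\ref{sec:positive}, an {\em isomorphism} between face rings is a degree-preserving isomorphism of $\kk[\Theta]$-modules. For subcomplexes $\Lambda'\subseteq\Lambda$, a map $\varphi:\kk[\Lambda]\to\kk[\Sd\Lambda]$ {\em extends} a map $\psi:\kk[\Lambda']\to\kk[\Sd\Lambda']$ if
\[
\varphi(f)|_{\Lambda'}=\psi(f|_{\Lambda'})\qquad\text{for all }f\in\kk[\Lambda].
\]
This relation is transitive.
\end{convention}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Lambda$ be a subcomplex. Suppose we are given isomorphisms $\varphi_\alpha:\kk[\alpha]\to\kk[\Sd\alpha]$ for all $\alpha\in\Lambda$, such that $\varphi_\alpha$ extends $\varphi_\beta$ whenever $\beta\preceq\alpha$. Then exactly one map $\varphi_\Lambda:\kk[\Lambda]\to\kk[\Sd\Lambda]$ extends all of them, and it is an isomorphism. Explicitly,
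\begin{equation}\label{eq:glue}
\varphi_\Lambda(f)=\sum_{\beta\in\Lambda}\big(\text{the terms of }\varphi_\beta(f|_\beta)\text{ with top }\beta\big).
\end{equation}
\end{lemma}

\begin{proof}
Call a family of elements $f_\alpha\in\kk[\alpha]$, $\alpha\in\Lambda$, {\em compatible} if $f_\alpha|_\beta=f_\beta$ whenever $\beta\preceq\alpha$. This says precisely that a standard monomial with top $\beta$ has the same coefficient in all the $f_\alpha$ in which it can occur, namely those with $\alpha\succeq\beta$. So a compatible family is the family of restrictions of a unique element of $\kk[\Lambda]$: the sum, over $\beta\in\Lambda$, of the terms of $f_\beta$ with top $\beta$. Thus restriction identifies $\kk[\Lambda]$ with the graded $\kk[\Theta]$-module of compatible families. The same argument applies to $\kk[\Sd\Lambda]$. By hypothesis the $\varphi_\alpha$ commute with restriction, and hence so do their inverses. Therefore $(f_\alpha)\mapsto(\varphi_\alpha(f_\alpha))$ is an isomorphism between the two modules of compatible families.
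\end{proof}

\begin{lemma}[Lifting]\label{lem:lift}
Let $\alpha$ be a face of rank $r\geq1$, and let $H$ be a group of permutations of its vertices whose order is a unit in $\kk$. Then every $H$-equivariant isomorphism $\psi:\kk[\partial\alpha]\to\kk[\Sd\partial\alpha]$ is extended by an $H$-equivariant isomorphism $\varphi:\kk[\alpha]\to\kk[\Sd\alpha]$.
\end{lemma}

\begin{proof}
For each $b$ in Artin's basis, write $\psi(b|_{\partial\alpha})$ as a combination of standard monomials, and let $\varphi^0(b)$ be the same combination read in $\kk[\Sd\alpha]$. By Lemma~\ref{lem:artin}, and because the $\theta_j$ with $j>r$ act as zero on both rings, this defines a graded $\kk[\Theta]$-linear map $\varphi^0:\kk[\alpha]\to\kk[\Sd\alpha]$. It extends $\psi$, since the required identity is $\kk[\Theta]$-linear and holds on the basis. For $\sigma\in H$, the map $\sigma\varphi^0\sigma^{-1}$ extends $\sigma\psi\sigma^{-1}=\psi$. Hence the graded, $\kk[\Theta]$-linear, $H$-equivariant map
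\begin{equation}\label{eq:average}
\varphi:=\frac1{|H|}\sum_{\sigma\in H}\sigma\varphi^0\sigma^{-1}
\end{equation}
extends $\psi$ as well.

We show by induction on degree that every homogeneous $g\in\kk[\Sd\alpha]$ is in the image of $\varphi$. As $\psi$ and restriction are surjective, there is an $f\in\kk[\alpha]$ of the same degree with $\psi(f|_{\partial\alpha})=g|_{\partial\alpha}$. Then $g-\varphi(f)$ restricts to zero on $\partial\alpha$. By \eqref{eq:kernel} it equals $\theta_r\cdot g'$, where $g'$ is zero or homogeneous of lower degree. By induction $g'=\varphi(f')$ for some $f'$, and so $g=\varphi(f+\theta_r\cdot f')$. Thus $\varphi$ is surjective. It is then bijective, because the two rings have the same finite dimension in each degree.
\end{proof}

\begin{remark}
Both lemmas have familiar ancestors. The description of a face ring as a limit of the rings of its faces is standard in toric topology \cite[Lemma~3.5.11]{buchstaber-panov}, and is used for a different purpose in \cite[Section~4]{bsm}. The proof of Lemma~\ref{lem:lift} combines Maschke's averaging with the graded Nakayama lemma, as does \cite[Section~6.1]{bsm} for the whole ring. Extending an isomorphism from the boundary of a cell to the cell by freeness is the way one proves uniqueness of the minimal extension sheaves on fans of G. Barthel, J.-P. Brasselet, K.-H. Fieseler and L. Kaup \cite[Section~1]{bbfk}, and of P. Bressler and V. Lunts \cite{bressler-lunts}. What we add is the observation that this argument applies to Question~\ref{q:murai}, with the symmetric polynomials on a face in the role of the polynomial functions on a cone.
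\end{remark}

\section{The counterexample}\label{sec:counterex}

In this section $\Delta$ is the simplex on $\{1,\dots,n\}$, and $\kk$ has characteristic $p$ with $0<p<n$. Thus $\kk[\Delta]=\kk[x_1,\dots,x_n]$, $\theta_j=e_j$, and $\Aut(\Delta)=\mathfrak S_n$. On either face ring, let $\Tr:=\sum_{\sigma\in\mathfrak S_n}\sigma$ be the {\em trace}. We exhibit a product of parameters that is a trace in $\kk[\Sd\Delta]$ but not in $\kk[\Delta]$. For $p=2$, the case treated in \cite{bsm}, it is the product of all of them.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $J$ be the set of $j\in\{1,\dots,n\}$ with $j\leq n-p$ or $j\geq p$, and let $m=\prod_{j\in J}y_{\{1,\dots,j\}}$. We have $n\in J$, and consecutive elements of $\{0\}\cup J$ differ by $1$ or by $2p-n$, hence by less than $p$. The stabilizer of $m$ is therefore a product of symmetric groups on fewer than $p$ letters, and its order $c$ is a unit in $\kk$. The product $\prod_{j\in J}\gamma_j$ has one term for each chain of subsets whose set of sizes is $J$, so it is the orbit sum of $m$. That is, $\prod_{j\in J}\gamma_j=\Tr(m/c)$.

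Suppose $\Phi:\kk[\Sd\Delta]\to\kk[\Delta]$ is an equivariant $\kk[\Theta]$-linear bijection. Then $u:=\Phi^{-1}(1)$ is invariant, so
\begin{equation}\label{eq:trace}
\prod_{j\in J}\theta_j=\Phi\Big(u\prod_{j\in J}\gamma_j\Big)=\Phi\big(\Tr(um/c)\big)=\Tr\big(\Phi(um/c)\big).
\end{equation}
Let $\pi:\kk[\Delta]\to\kk[z,x_{p+1},\dots,x_n]$ substitute a new variable $z$ for each of $x_1,\dots,x_p$. For the $p$-cycle $\tau=(1\,2\cdots p)$ we have $\pi\tau=\pi$. So the $p$ elements of each coset $\langle\tau\rangle\sigma$ contribute equally to $\pi\circ\Tr$, and $\pi\circ\Tr=0$. On the other hand, $\pi$ sends $\prod_i(1+x_iT)$ to $(1+z^pT^p)\prod_{i>p}(1+x_iT)$, whence
\[
\pi(\theta_j)=e_j(x_{p+1},\dots,x_n)+z^p\,e_{j-p}(x_{p+1},\dots,x_n).
\]
The first summand is nonzero if $j\leq n-p$, the second if $p\leq j\leq n$, and they cannot cancel. As the target of $\pi$ is a domain, $\pi$ does not kill the left side of \eqref{eq:trace}. But it kills the right side, a contradiction.
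\end{proof}

\begin{remark}
That traces vanish on the fixed locus of an element of order $p$ is the easy half of a theorem of M. Feshbach; see \cite[Theorem~2.1]{derksen-pevzner}. The image of $\Tr$ in $\kk[x_1,\dots,x_n]$, known as the transfer ideal, has been studied by A. Pevzner \cite{pevzner} and by H. Derksen and Pevzner \cite[Section~2]{derksen-pevzner}, who describe it using the same factorization as above.
\end{remark}

\section{The positive result}\label{sec:positive}

We return to an arbitrary boolean complex $\Delta$. Since $|H_\alpha|$ divides $|G|$, it is enough to prove Theorem~\ref{thm:positive} under the hypothesis on the groups $H_\alpha$.

\subsection{Construction of the isomorphism}

\begin{proof}[Proof of existence in Theorem~\ref{thm:positive}]
We construct isomorphisms $\varphi_\alpha:\kk[\alpha]\to\kk[\Sd\alpha]$, by induction on the rank of $\alpha$, such that
\begin{enumerate}
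\item[(a)] $\varphi_\alpha$ extends $\varphi_\beta$ whenever $\beta\preceq\alpha$, and
\item[(b)] $\varphi_{\sigma\alpha}=\sigma\varphi_\alpha\sigma^{-1}$ for all $\sigma\in G$.
\end{enumerate}
Let $\varphi_\varnothing$ be the identity of $\kk$. Let $r\geq1$, and suppose the faces of rank less than $r$ have been treated. For each $\alpha$ of rank $r$, Lemma~\ref{lem:glue} gives an isomorphism $\varphi_{\partial\alpha}$. By (b) and the uniqueness in that lemma,
\begin{equation}\label{eq:boundary}
\varphi_{\partial(\sigma\alpha)}=\sigma\varphi_{\partial\alpha}\sigma^{-1}\qquad\text{for all }\sigma\in G.
\end{equation}

Choose one $\alpha$ from each $G$-orbit of faces of rank $r$. Its stabilizer acts on the rings of $\alpha$ and $\partial\alpha$ through $H_\alpha$, because a face of $\alpha$ is determined by its vertices. So $\varphi_{\partial\alpha}$ is $H_\alpha$-equivariant by \eqref{eq:boundary}, and Lemma~\ref{lem:lift} extends it to an $H_\alpha$-equivariant isomorphism $\varphi_\alpha$. On the rest of the orbit, define $\varphi_{\sigma\alpha}:=\sigma\varphi_\alpha\sigma^{-1}$. This depends only on the face $\sigma\alpha$, since $\varphi_\alpha$ commutes with the stabilizer of $\alpha$, and it gives (b) in rank $r$. By \eqref{eq:boundary}, $\varphi_{\sigma\alpha}$ extends $\varphi_{\partial(\sigma\alpha)}$, which gives (a) in rank $r$.

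Finally, Lemma~\ref{lem:glue} assembles all the $\varphi_\alpha$ into an isomorphism $\varphi_\Delta:\kk[\Delta]\to\kk[\Sd\Delta]$. It is $G$-equivariant, again by (b) and uniqueness. Take $\Phi:=\varphi_\Delta^{-1}$.
\end{proof}

\subsection{Computing the isomorphism}

Each step above is given by a formula, so it remains only to describe $\Phi$ by finitely many values. Distinct faces of equal rank are incomparable, so $\gamma_{\rk(\alpha)}y_\alpha=y_\alpha^2$. Hence, for a chain $\alpha_1\prec\dots\prec\alpha_s$ of nonempty faces and exponents $a_i\geq1$,
\begin{equation}\label{eq:squarefree}
\Phi(y_{\alpha_1}^{a_1}\cdots y_{\alpha_s}^{a_s})=\theta_{\rk(\alpha_1)}^{a_1-1}\cdots\theta_{\rk(\alpha_s)}^{a_s-1}\,\Phi(y_{\alpha_1}\cdots y_{\alpha_s}).
\end{equation}
The squarefree monomial on the right has degree at most $1+2+\dots+n=\binom{n+1}2$.

\begin{algorithm}\label{alg:main}
Input: $\Delta$, $\kk$ and $G$ as in Theorem~\ref{thm:positive}. Order the vertices of each face. Each map $\varphi_\alpha$ is recorded by its values on Artin's basis, starting from $\varphi_\varnothing(1)=1$.
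\begin{enumerate}
\item For $r=1,\dots,n$, and for one $\alpha$ in each orbit of faces of rank $r$: compute $\varphi^0(b)=\varphi_{\partial\alpha}(b|_{\partial\alpha})$ on Artin's basis by \eqref{eq:glue}; obtain $\varphi_\alpha$ from \eqref{eq:average} with $H=H_\alpha$; and record $\varphi_{\sigma\alpha}=\sigma\varphi_\alpha\sigma^{-1}$ for each face $\sigma\alpha$ in the orbit.
\item In each degree up to $\binom{n+1}2$, use \eqref{eq:glue} to write the matrix of $\varphi_\Delta$ on the standard monomials, and invert it.
\item Output the resulting values of $\Phi$ on the squarefree standard monomials. All other values are given by \eqref{eq:squarefree}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness of Algorithm~\ref{alg:main}]
To evaluate a recorded map on a homogeneous polynomial, one expands the polynomial on Artin's basis. By Lemma~\ref{lem:artin}, this amounts to solving a finite nonsingular linear system. So every step is a finite computation, and in fact takes place over the prime field of $\kk$. Step~1 is the induction of the existence proof. Hence the matrices in Step~2 are invertible, and their inverses are the matrices of $\Phi$. This completes the proof of Theorem~\ref{thm:positive}.
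\end{proof}

\begin{example}
Let $\Delta$ be the triangle on $\{1,2,3\}$, let $G=\mathfrak S_3$, and suppose $6$ is a unit in $\kk$. On a vertex, the construction gives $x_i^a\mapsto y_i^a$. On an edge $ij$, it gives $1\mapsto1$, $x_i\mapsto y_i$ and $x_j\mapsto y_j$, so that
\[
x_i^2=\theta_1x_i-\theta_2\mapsto y_i^2-y_{ij},\qquad x_i^2x_j=\theta_2x_i\mapsto y_iy_{ij}.
\]
Gluing the edges gives $\varphi_{\partial\Delta}(x_i^2x_j)=y_iy_{ij}$. An equivariant lift to the triangle must then send $x_i^2x_j$ to $y_iy_{ij}+cy_{123}$, with $c$ independent of $i,j$. Comparing $\theta_1\theta_2=\sum_{i\neq j}x_i^2x_j+3\theta_3$ with $\gamma_1\gamma_2=\sum_{i\neq j}y_iy_{ij}$ yields $6c+3=0$. Thus $\Phi(y_\alpha)=x_\alpha$ for every face $\alpha$, while
\[
\Phi(y_iy_{ij})=x_i^2x_j+\tfrac12\,x_1x_2x_3 .
\]
The denominator $2$ is to be expected from Theorem~\ref{thm:negative}.
\end{example}

\subsection{Equivariant Betti numbers}

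For the corollary we quote one standard result of R. Brauer. Over a field of characteristic $p>0$, two finite-dimensional representations of a finite group have the same composition factors, with multiplicity, if their restrictions to every cyclic subgroup of order prime to $p$ are isomorphic. Indeed, they then have the same Brauer character; see \cite[Section~18.2]{serre}, and \cite[Section~14.6]{serre} for extension of the ground field.

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
Let $C\subseteq G$ be a subgroup whose order is a unit in $\kk$. The graded $C$-equivariant isomorphism supplied by Theorem~\ref{thm:positive} induces an isomorphism of the two $\Tor$ spaces as representations of $C$. In characteristic zero, take $C=G$. In characteristic $p$, let $C$ range over the cyclic subgroups of order prime to $p$, and apply Brauer's result.
\end{proof}

\end{document}
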